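\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}

\begin{document}

\title[Multi-kinks in discrete Klein-Gordon lattices]{A short proof of existence and
eigenvalue splitting for multi-kinks in discrete Klein-Gordon lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Parker, Kevrekidis and Aceves on
static multi-kinks in the discrete sine-Gordon equation and related lattices. In place of
Lin's method we use one localization inequality, which both inverts the linearization and
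counts its eigenvalues. The tridiagonal matrix that governs the splitting of an eigenvalue
then comes from a summation by parts. Let $r$ and $r_0$ be the decay rates of the kink and of
its eigenfunction, and let $2N$ be the smallest distance between kinks. We recover the stated
remainder $\cO(r_0^{-3N})$ whenever $r^2\ge r_0^3$, and in all cases once a diagonal term is
added to the matrix. An example shows that without this term the stated remainder is false
in general.
\end{abstract}

\maketitle

\section{Introduction}

Chains of coupled particles in an onsite potential are among the simplest systems that carry
topological solitary waves. They are described by the discrete Klein-Gordon equation
\begin{equation}\label{eq:KG}
\ddot u_n=d(\Delta_2u)_n-f(u_n),\qquad (\Delta_2u)_n=u_{n+1}-2u_n+u_{n-1},
\end{equation}
whose best known instances are the discrete sine-Gordon, or Frenkel-Kontorova, model
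$f(u)=-\sin u$ and the $\phi^4$ model $f(u)=u^3-u$ \cite{BK}. The lattice pins a kink in
place \cite{PK,KW}. Pinning can overcome the attraction between a kink and a distant
antikink, and so permits static patterns made of several of them.

Such multi-kinks were studied by Parker, Kevrekidis and Aceves \cite{PKA}. Their first
theorem constructs an equilibrium from any number $m$ of well-separated kinks and antikinks.
Their second splits each eigenvalue of the kink into $m$ eigenvalues, which are located by a
tridiagonal matrix. Both proofs use Lin's method \cite{Lin,San}, in the lattice form worked
out in \cite{PKS}. This requires exponential dichotomies, a system of $2m$ fixed point
equations, matching and jump conditions, and the analysis of a determinant. More recently,
Bengel and de Rijk \cite{BdR} treated multifronts in spatially periodic media, and Ruan,
Hughes and Bramburger \cite{RHB} treated the spectra of localized states on lattices. These
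works cover systems which need not be self-adjoint. They also rest on exponential
dichotomies, and they count eigenvalues with an Evans function, without giving the splitting
formula of \cite{PKA}.

In this paper, we prove both theorems of \cite{PKA} by working with the scalar equation on
the whole lattice. Multiplication by a tent function turns the linearization about a
multi-kink into the linearization about one kink, up to a small error. In $\ell^\infty$ this
gives existence, and in $\ell^2$ it shows that at most $m$ eigenvalues lie near an eigenvalue
of the kink. The $m$ translates of the eigenfunction of the kink supply these eigenvalues and
their asymptotics. Apart from textbook facts, the only input is Levinson's theorem, which is
applied to a single kink.

The ingredients are classical. Gluing nondegenerate solutions by a contraction argument goes
back at least to Angenent \cite{Ang}, and is also the scheme of \cite{BdR}. The localization
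is a linear version of the IMS method \cite{CFKS}. Projecting one-well eigenfunctions and
evaluating their interaction by Green's formula is the method of Helffer and Sj\"ostrand
\cite{HS}; see \cite{KR} for difference operators and \cite{Bor} for distant wells. Our
contribution is to reduce the multi-kink problem to these ideas, with sharp error terms.

Two error terms in \cite{PKA} need to be amended if their constants are to be independent of
the distances between the kinks. One concerns the profile of a multi-kink with unequal
distances. The other is the remainder in the eigenvalue formula, which omits the effect of a
kink's deformation by its neighbors. We prove the amended estimates, and we prove that both
amendments are necessary. The leading order conclusions of \cite{PKA} are unaffected.

The paper is organized as follows. Section~\ref{sec:bg} contains the hypotheses and the facts
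we need about one kink. The theorems are stated in Section~\ref{sec:multi}, and
Section~\ref{sec:sharp} discusses the two amendments. After some concluding remarks, the
theorems are proved in Appendices~\ref{app:1} and~\ref{app:2}. Appendix~\ref{app:3} contains
the counterexamples and is not needed for those proofs.

\section{Mathematical background}\label{sec:bg}

Let $d>0$, and let $f=P'$ for a smooth potential $P$. As in \cite{PKA}, we assume that
\begin{enumerate}[(i)]
\item $f$ is odd and $f'(0)<0$;
\item for some $u^*>0$ we have $f(u^*)=0$ and $\beta:=f'(u^*)>0$;
\item $f$ does not vanish on $(0,u^*)$.
\end{enumerate}
We write $u(n)$ for $u_n$. The equilibria of \eqref{eq:KG} are the solutions of
\begin{equation}\label{eq:static}
\cF(u):=d\Delta_2u-f(u)=0 .
\end{equation}
Their spectral problem is $L_uv=\omega v$, where $\omega=\lambda^2$ and
\[
L_u=d\Delta_2-f'(u)
\]
is self-adjoint on $\ell^2(\Z)$. In terms of $U(n)=(u(n),u(n-1))$, equation
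\eqref{eq:static} is a planar map with saddles at $S^\pm=\pm(u^*,u^*)$. Their multipliers
are $r^{\pm1}$, where $r>1$ and $r+r^{-1}=2+\beta/d$. We adopt the two hypotheses of
\cite{PKA}.

\begin{hypothesis}\label{hyp:1}
Equation \eqref{eq:static} has a solution $k$ whose orbit $K(n)=(k(n),k(n-1))$ lies in a
transverse intersection of $W^u(S^-)$ and $W^s(S^+)$. It satisfies $k(-n)=-k(n-1)$, and it
minimizes
\[
h[u]=\sum_n\Big(\frac d2\,(u(n+1)-u(n))^2+P(u(n))\Big)
\]
among the sequences that connect $-u^*$ to $u^*$. Here $P(\pm u^*)=0$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:2}
Every isolated eigenvalue $\lambda$ of the kink $k$ satisfies $|\lambda|<\sqrt\beta$.
\end{hypothesis}

Put $L=L_k$. The tangent lines of $W^s(S^+)$ and $W^u(S^-)$ correspond to the solutions of
$Lz=0$ that are bounded at $+\infty$ and at $-\infty$. Transversality therefore says that
\begin{equation}\label{eq:nondeg}
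Lz=0\ \text{ has no nonzero bounded solution.}
\end{equation}
Minimality gives $L\le0$, and the essential spectrum of $L$ is $[-\beta-4d,-\beta]$. With
\eqref{eq:nondeg}, it follows that the spectrum of $L$ is strictly negative. Under
Hypothesis~\ref{hyp:2}, an isolated eigenvalue $\omega_0=\lambda_0^2$ thus lies in
$(-\beta,0)$. It determines a number $r_0$ by
\[
r_0+r_0^{-1}=2+(\beta+\omega_0)/d,\qquad 1<r_0<r .
\]

We use the discrete Levinson theorem \cite{BL} in the following form. \emph{If $s>1$ and
$\sum_{n\ge0}|g(n)|<\infty$, then the equation
\begin{equation}\label{eq:lev}
z(n+1)+z(n-1)=\big(s+s^{-1}+g(n)\big)z(n)
\end{equation}
has a basis of two solutions, asymptotic to $s^n$ and to $s^{-n}$ as $n\to+\infty$.} By
reflection, the same holds at $-\infty$.

\begin{lemma}\label{lem:one}
Assume Hypothesis~\ref{hyp:1}.
\begin{enumerate}[(a)]
\item $|k(\pm n)\mp u^*|\le Cr^{-n}$ for $n\ge0$.
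\item An eigenvalue $\omega_0\in(-\beta,0)$ of $L$ is simple. Its eigenfunction satisfies
$v_0(\pm n)=(\alpha_\pm+o(1))\,r_0^{-n}$ as $n\to+\infty$, with $\alpha_\pm\neq0$.
\item Every bounded sequence $z$ satisfies $|z(n)|\le C\sum_jr^{-|n-j|}\,|(Lz)(j)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K$ lies on the stable manifold, $z=k-u^*$ tends to zero exponentially at $+\infty$. It
solves \eqref{eq:lev} with $s=r$ and $g=d^{-1}\big(\int_0^1f'(u^*+tz)\,dt-\beta\big)$, so it
is a multiple of the decaying solution. The same argument at $-\infty$ completes (a). Now
$f'(k)-\beta$ is summable, and Levinson's theorem with $s=r_0$ gives (b).

With $s=r$ it gives nonzero solutions $z_\pm$ of $Lz=0$ such that $|z_\pm(n)|\le Cr^{\mp n}$
on all of $\Z$. They are independent by \eqref{eq:nondeg}. Hence a constant multiple $G(n,j)$
of $z_-(\min\{n,j\})\,z_+(\max\{n,j\})$ is a Green's function for $L$, and
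$|G(n,j)|\le Cr^{-|n-j|}$. For bounded $z$, \eqref{eq:nondeg} gives $z=GLz$, which proves (c).
\end{proof}

\section{Multi-kinks}\label{sec:multi}

Choose $m>1$ and integer distances $N_1,\dots,N_{m-1}$, and set
\[
N=\tfrac12\min_iN_i,\qquad N_i^+=\lfloor N_i/2\rfloor,\qquad N_i^-=N_i-N_i^+ .
\]
The centers are $x_1=0$ and $x_{i+1}=x_i+N_i$. At the two ends we put $x_0=-\infty$,
$x_{m+1}=+\infty$ and $N_0=N_0^-=N_m=N_m^+=\infty$. The $i$th kink or antikink is
\[
k_i(n)=c_ik(n-x_i),\qquad c_i=(-1)^{i+1}.
\]
It solves \eqref{eq:static} because $f$ is odd, and $L_{k_i}$ is a translate of $L$ because
$f'$ is even. The cells $I_i=(x_i-N_{i-1}^-,\,x_i+N_i^+]$ partition $\Z$, and we let $\bar u$
be the sequence that equals $k_i$ on $I_i$. The influence of the neighbors on the $i$th kink
is measured by
\[
\rho_i(n)=r^{x_{i-1}-n}+r^{n-x_{i+1}} .
\]
Throughout, constants denoted by $C$ or implicit in $\cO(\cdot)$ are independent of the
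distances $N_i$. Our first result is the existence theorem. Its proof is in
Appendix~\ref{app:1}.

\begin{theorem}\label{th:1}
Assume Hypothesis~\ref{hyp:1}. There are $N_*,\delta,C>0$ such that, for all $m>1$ and all
distances $N_i\ge N_*$, equation \eqref{eq:static} has exactly one solution $u$ with
$\|u-\bar u\|_\infty\le\delta$. It satisfies
\begin{equation}\label{eq:profile}
|u(n)-k_i(n)|\le C\rho_i(n),\qquad n\in\Z,\quad i=1,\dots,m .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:pieces}
The remainders $\tilde U_i^-$ and $\tilde U_i^+$ of \cite[Theorem 1]{PKA} are the
restrictions of $\tilde U_i(n)=U(x_i+n)-c_iK(n)$ to $[-N_{i-1}^-,0]$ and $[0,N_i^+]$. By
\eqref{eq:profile}, $|\tilde U_i(n)|\le C(r^{-N_{i-1}-n}+r^{-N_i+n})$. This contains the five
estimates of that theorem:
\begin{gather*}
\|\tilde U_i^\pm\|_\infty\le Cr^{-N},\qquad |\tilde U_1^-(n)|\le Cr^{-2N+n},\qquad
|\tilde U_m^+(n)|\le Cr^{-2N-n},\\
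|\tilde U_i^-(n)|\le C_i\,r^{-2N_{i-1}^--n}\quad(i>1),\qquad
|\tilde U_i^+(n)|\le C_i\,r^{-2N_i^++n}\quad(i<m).
\end{gather*}
Here $C_1=C_m=C$, and $C_i=Cr^{|N_i-N_{i-1}|}$ for $1<i<m$.
\end{remark}

We turn to the spectrum. Let $\pm\lambda_0$ be a pair of isolated eigenvalues of the kink,
let $\omega_0=\lambda_0^2$, and let $v_0$ be a real eigenfunction. Put $M=\sum_nv_0(n)^2$. Let
$A$ be the symmetric tridiagonal $m\times m$ matrix with zero diagonal and
\[
A_{i,i+1}=A_{i+1,i}=a_i:=v_0(N_i^+)\,v_0(-N_i^--1)-v_0(N_i^+-1)\,v_0(-N_i^-).
\]
Finally, let $D=\diag(D_1,\dots,D_m)$, where
\[
D_i=\sum_n\big[f'(k_i(n))-f'(u(n))\big]\,v_0(n-x_i)^2 .
\]
The following theorem is proved in Appendix~\ref{app:2}.

\begin{theorem}\label{th:2}
Assume Hypotheses~\ref{hyp:1} and~\ref{hyp:2}, fix $m>1$, and let $u$ be the multi-kink of
Theorem~\ref{th:1}. There is $\gamma>0$ such that the following hold for all sufficiently
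large $N$.
\begin{enumerate}[(a)]
\item The spectrum of $L_u$ is negative. Its part in $(\omega_0-\gamma,\omega_0+\gamma)$
consists of exactly $m$ simple eigenvalues $\omega_1<\dots<\omega_m$. Thus the multi-kink is
spectrally stable, and has $m$ pairs of imaginary eigenvalues $\pm\sqrt{\omega_j}$ near
$\pm\lambda_0$.
\item If $\nu_1\le\dots\le\nu_m$ are the eigenvalues of $dA+D$, then
\begin{equation}\label{eq:withD}
\omega_j=\lambda_0^2+\frac{\nu_j}{M}+\cO(r_0^{-3N}).
\end{equation}
\item The eigenvalues $\mu_1<\dots<\mu_m$ of $A$ are real and distinct, and
\begin{equation}\label{eq:withoutD}
\omega_j=\lambda_0^2+\frac{d\mu_j}{M}+\cO(r_0^{-3N}+r^{-2N}).
\end{equation}
In particular, the remainder is $\cO(r_0^{-3N})$ if $r^2\ge r_0^3$.
\end{enumerate}
\end{theorem}

Computing the eigenvalues of $A$ in the two smallest cases gives explicit formulas.

\begin{corollary}
Up to the remainder in \eqref{eq:withoutD}, the numbers $\omega_j-\lambda_0^2$ are
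$\pm da_1/M$ for $m=2$. For $m=3$ they are $0$ and $\pm(d/M)\sqrt{a_1^2+a_2^2}$.
\end{corollary}

\section{Sharpness of the estimates}\label{sec:sharp}

Our statements differ from those of \cite{PKA} in two places. The factor
$r^{|N_i-N_{i-1}|}$ in Remark~\ref{rem:pieces} does not appear there, and neither does the
term $r^{-2N}$ in \eqref{eq:withoutD}. If constants may depend on the distances, as they do
at one step of \cite[Appendix B]{PKA}, the statements of \cite{PKA} follow at once from
ours. If they may not, then those statements are false in general, by the following result.
Its proof is in Appendix~\ref{app:3}.

\begin{proposition}\label{prop}
Assume Hypothesis~\ref{hyp:1}, and let $N$ be sufficiently large.
\begin{enumerate}[(a)]
\item $|\tilde U_i(0)|\ge C^{-1}r^{-\min\{N_{i-1},N_i\}}$ for $i=1,\dots,m$.
\item Assume also Hypothesis~\ref{hyp:2}, that $f''(k(n))>0$ for $n\ge0$, and that
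$r^2<r_0^3$. Then for $m=2$ we have $|\omega_1+\omega_2-2\omega_0|\ge C^{-1}r^{-2N}$.
\end{enumerate}
Moreover, there are $f$, $d$ and $\omega_0$ for which all of these assumptions hold.
\end{proposition}

Part (a), compared with the last two estimates of Remark~\ref{rem:pieces} at $n=0$, shows
that $C_i$ has the best possible order. Since $\mu_1+\mu_2=0$, part (b) shows that the
remainder in \eqref{eq:withoutD} need not be $\cO(r_0^{-3N})$. The additional term is always
smaller than the splitting, since $r>r_0$ and $\|A\|$ is of order $r_0^{-2N}$.

Both regimes appear in the numerical data of \cite{PKA}. For the sine-Gordon lattice with
$d=1/2$ we have $r^2\approx13.9$. The edge mode $\lambda_0\approx0.9941i$ reported there has
$r_0^3\approx1.6$, and the Goldstone mode $\lambda_0\approx0.5718i$ has $r_0^3\approx27.4$.

\section{Conclusions and future challenges}

We have derived the existence and the spectrum of multi-kinks from one localization
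inequality and the decay properties of one kink. The argument also gives the exact number of
eigenvalues near $\lambda_0$, the spectral stability of the multi-kink, and the diagonal
correction $D$. The proof of Theorem~\ref{th:1} uses neither the symmetry nor the minimality
of the kink, so it applies to transverse onsite kinks as well.

The constants in Theorem~\ref{th:2} depend on $m$. It would be of interest to remove this
dependence and to describe the spectral bands of infinite trains of kinks. Our spectral
argument relies on self-adjointness, and it does not replace the methods of
\cite{PKS,BdR,RHB} for general systems.

\appendix

\section{Proof of Theorem 1}\label{app:1}

All constants in this appendix are independent of $m$. We first observe that
\begin{equation}\label{eq:ubar}
|\bar u(n)-k_i(n)|\le C\rho_i(n),\qquad n\in\Z .
\end{equation}
Indeed, the left side vanishes on $I_i$, and $\rho_i\ge1$ outside $(x_{i-1},x_{i+1})$. Any
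remaining $n$ lies in a cell $I_j$ with $j=i\pm1$, between $x_i$ and $x_j$, and is at least
as close to $x_j$ as to $x_i$. By Lemma~\ref{lem:one}(a), both $k_i(n)$ and $k_j(n)$ are then
within $Cr^{-|n-x_j|}$ of the same value $\pm u^*$.

On $I_i$ we have $\cF(\bar u)=d\Delta_2(\bar u-k_i)$, and $\rho_i\le Cr^{-N}$ within distance
one of $I_i$. Hence
\begin{equation}\label{eq:res}
\|\cF(\bar u)\|_\infty\le Cr^{-N}.
\end{equation}

Let $\chi_i$ be the tent function with $\chi_i(x_j)=\delta_{ij}$ for $1\le j\le m$, which is
linear between consecutive centers and constant on each side of $[x_1,x_m]$. Then
$0\le\chi_i\le1$ and $\sum_i\chi_i=1$. At most two of the $\chi_i$ are nonzero at any site,
and their slopes are at most $1/(2N)$.

\begin{lemma}\label{lem:loc}
Let $\|u-\bar u\|_\infty\le1/N$, $\omega\in\R$ and $p\in\{2,\infty\}$. For all $z\in\ell^p$,
\[
\|(L_{k_i}-\omega)(\chi_iz)\|_p\le\|(L_u-\omega)z\|_p+CN^{-1}\|z\|_p .
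\]
\end{lemma}

\begin{proof}
We have
\[
(L_{k_i}-\omega)(\chi_iz)=\chi_i(L_u-\omega)z+d\,[\Delta_2,\chi_i]z
+\chi_i\big(f'(u)-f'(k_i)\big)z .
\]
The commutator has norm at most $1/N$ by the bound on the slopes. The support of $\chi_i$
lies in $(x_{i-1},x_{i+1})$, and $\chi_i(n)\le|n-x_{i\pm1}|/(2N)$. Since $tr^{-t}$ is bounded
for $t\ge0$, it follows that $\chi_i\rho_i\le C/N$. By \eqref{eq:ubar}, the coefficient of
$z$ in the last term is therefore at most $C/N$.
\end{proof}

\subsection*{Existence and uniqueness}
By Lemma~\ref{lem:one}(c) and Lemma~\ref{lem:loc},
\[
\|z\|_\infty\le2\max_i\|\chi_iz\|_\infty\le C\max_i\|L_{k_i}(\chi_iz)\|_\infty
\le C\|L_{\bar u}z\|_\infty+CN^{-1}\|z\|_\infty .
\]
For large $N$ we absorb the last term. The operator $d\Delta_2-\beta$ is invertible on
$\ell^\infty$ by diagonal dominance. It differs from $L_{\bar u}$ by multiplication by a
sequence tending to zero at $\pm\infty$, which is compact. By the Fredholm alternative,
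$L_{\bar u}$ is invertible on $\ell^\infty$, with $\|L_{\bar u}^{-1}\|\le C$.

The map $w\mapsto w-L_{\bar u}^{-1}\cF(\bar u+w)$ has derivative
$L_{\bar u}^{-1}\big(f'(\bar u+w)-f'(\bar u)\big)$. This has norm at most $1/2$ on the ball
$\|w\|_\infty\le\delta$ if $\delta$ is small. By \eqref{eq:res}, the map moves the origin by
at most $Cr^{-N}$. For large $N$ it is thus a contraction of the ball. Its unique fixed point
gives the solution $u=\bar u+w$, and
\begin{equation}\label{eq:sup}
\|u-\bar u\|_\infty\le Cr^{-N}.
\end{equation}

\subsection*{The pointwise estimate}
This follows from a statement about a single kink.

\begin{lemma}\label{lem:decay}
There are $\eta,C>0$ with the following property. If $u$ solves \eqref{eq:static} and
$|u-k|\le\eta$ on a finite interval $[a-1,b+1]$, then
$|u(n)-k(n)|\le C(r^{a-n}+r^{n-b})$ on $[a,b]$.
\end{lemma}

\begin{proof}
Let $y=(u-k)\mathbf 1_{[a,b]}$ and $\sigma(n)=r^{-|n-a|}+r^{-|n-b|}$. By Taylor's theorem,
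$|Ly|\le Cy^2$ except at the sites $a-1,a,b,b+1$, where $|Ly|\le C\eta$.
Lemma~\ref{lem:one}(c) gives
\[
|y(n)|\le C\eta\,\sigma(n)+C\sum_jr^{-|n-j|}y(j)^2,
\]
with $C$ independent of $\eta\le1$. Summing over $n$ gives
$\|y\|_1\le C\eta+C\eta\|y\|_1$, so $\|y\|_1\le C\eta$ for small $\eta$. Dividing instead by
$\sigma(n)$, and using $r^{-|n-j|}\sigma(j)\le\sigma(n)$, we obtain
\[
\|y/\sigma\|_\infty\le C\eta+C\|y\|_1\,\|y/\sigma\|_\infty .
\]
For small $\eta$ the last term can be absorbed.
\end{proof}

By \eqref{eq:ubar} and \eqref{eq:sup}, there is a fixed integer $R$ such that, for large $N$,
we have $|u-k_i|\le\eta$ within distance one of $[x_{i-1}+R,\,x_{i+1}-R]$. Apply
Lemma~\ref{lem:decay} to the solution $c_iu(\cdot+x_i)$. For $i=1$ or $i=m$, let one endpoint
tend to infinity. This proves \eqref{eq:profile} on $[x_{i-1}+R,\,x_{i+1}-R]$. Elsewhere
$\rho_i\ge r^{-R}$, and \eqref{eq:profile} holds because $u$ and $k_i$ are uniformly bounded.
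\qed

\section{Proof of Theorem 2}\label{app:2}

Constants may now depend on $m$ and $v_0$, and unmarked norms are those of $\ell^2$. Put
\[
\varepsilon=r_0^{-N},\qquad H=L_u-\omega_0,\qquad \phi_i=c_iv_0(\cdot-x_i),\qquad
e_i=H\phi_i=\big(f'(k_i)-f'(u)\big)\phi_i .
\]

\subsection*{Counting eigenvalues}
By \eqref{eq:sup}, Lemma~\ref{lem:loc} applies to $u$ for large $N$. Suppose that, for some
$\kappa>0$, $\omega\in\R$ and $z\in\ell^2$, we have
$\kappa\|\chi_iz\|\le\|(L_{k_i}-\omega)(\chi_iz)\|$ for every $i$. Summing over $i$ then gives
\begin{equation}\label{eq:count}
(\kappa-CN^{-1})\|z\|\le m\,\|(L_u-\omega)z\| .
\end{equation}
We use this twice. First, the assumption holds for all $z$ and all $\omega\ge0$, with
$-\kappa$ the top of the spectrum of $L$. Hence $L_u$ has no spectrum in $[0,\infty)$ for
large $N$.

Second, take $\omega=\omega_0$, and let $\kappa$ be the distance from $\omega_0$ to the rest
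of the spectrum of $L$. As $\omega_0$ is simple, the assumption holds whenever
$\langle\chi_iz,\phi_i\rangle=0$ for every $i$. Set $\gamma=\kappa/(2m)$, and let $\Pi$ be the
spectral projection of $H$ for $(-\gamma,\gamma)$. On the range of $\Pi$ we have
$\|Hz\|\le\gamma\|z\|$, so by \eqref{eq:count} these $m$ linear conditions force $z=0$ there.
Thus $\Pi$ has rank at most $m$.

\subsection*{The interaction matrix}
Write $t=|n-x_i|$. By \eqref{eq:profile} and Lemma~\ref{lem:one}(b),
\[
|\phi_i(n)|\le Cr_0^{-t},\qquad |e_i(n)|\le C\min\{1,r^{t-2N}\}\,|\phi_i(n)| .
\]
Since $r>r_0>1$, the resulting bound on $e_i$ decreases geometrically on both sides of
$t=2N$. Hence
\begin{equation}\label{eq:e}
\|e_i\|\le\|e_i\|_1\le C\varepsilon^2 .
\end{equation}
For $i\ne j$ and $\ell=|x_i-x_j|\ge2N|i-j|$, we also have
\begin{equation}\label{eq:overlap}
\sum_n|\phi_i\phi_j|\le C(1+\ell)\,r_0^{-\ell}\le C\varepsilon^{3|i-j|/2}.
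\end{equation}

We claim that
\begin{equation}\label{eq:matrix}
\langle e_i,\phi_j\rangle=(dA+D)_{ij}+\cO(\varepsilon^3).
\end{equation}
Both sides are symmetric in $i$ and $j$. For $j=i$ the claim is the definition of $D_i$. For
$|i-j|\ge2$ it follows from \eqref{eq:overlap} and $|e_i|\le C|\phi_i|$. For $j=i+1$, cut the
lattice at $b=x_i+N_i^+$ and write
\[
\langle e_i,\phi_{i+1}\rangle=\sum_{n<b}e_i\phi_{i+1}+\sum_{n\ge b}e_{i+1}\phi_i
+\sum_{n\ge b}\big(\phi_{i+1}H\phi_i-\phi_iH\phi_{i+1}\big).
\]
In the first sum $|\phi_{i+1}|\le C\varepsilon$, and in the second $|\phi_i|\le C\varepsilon$.
Both sums are therefore $\cO(\varepsilon^3)$ by \eqref{eq:e}. In the third sum the potential
cancels, and what remains telescopes to
\[
d\big[\phi_i(b-1)\phi_{i+1}(b)-\phi_i(b)\phi_{i+1}(b-1)\big]=da_i ,
\]
because $c_ic_{i+1}=-1$. This proves the claim.

\subsection*{The eigenvalues}
Let $\psi_i=\Pi\phi_i$. By the spectral theorem,
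$\|\phi_i-\psi_i\|\le\gamma^{-1}\|e_i\|\le C\varepsilon^2$. By \eqref{eq:overlap}, the Gram
matrix $\Gamma=(\langle\psi_i,\psi_j\rangle)$ is $MI+\cO(\varepsilon)$. So the $\psi_i$ are
independent, and they form a basis of the range of $\Pi$. Since $\Pi$ commutes with $H$, the
matrix $B=(\langle H\psi_i,\psi_j\rangle)$ has entries $\langle e_i,\psi_j\rangle$. By
\eqref{eq:e} and \eqref{eq:matrix},
\[
B=\cO(\varepsilon^2),\qquad B=dA+D+\cO(\varepsilon^3).
\]
In an orthonormal basis of the range of $\Pi$, the operator $H$ is therefore represented by
\[
\Gamma^{-1/2}B\,\Gamma^{-1/2}=M^{-1}(dA+D)+\cO(\varepsilon^3).
\]
By Weyl's inequality, the ordered eigenvalues of two symmetric matrices differ by at most the
norm of their difference. This proves \eqref{eq:withD}. Each $\omega_j$ is simple, since the
Wronskian of two $\ell^2$ eigenfunctions for the same eigenvalue is constant and tends to
zero. Parts (a) and (b) follow.

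For (c), let $s=\min\{r,r_0^{3/2}\}$. Then $\min\{1,r^{t-2N}\}\le s^{t-2N}$ and $s<r_0^2$, so
\[
|D_i|=|\langle e_i,\phi_i\rangle|\le C\sum_{t\ge0}s^{t-2N}r_0^{-2t}\le Cs^{-2N}
\le C(r^{-2N}+r_0^{-3N}).
\]
A second use of Weyl's inequality gives \eqref{eq:withoutD}. Finally, Lemma~\ref{lem:one}(b)
gives
\[
a_i=\alpha_+\alpha_-\big(r_0^{-1}-r_0+o(1)\big)\,r_0^{-N_i}\ne0
\]
for large $N$. An eigenvector of the symmetric tridiagonal matrix $A$ is then determined by
its first entry, so the $\mu_j$ are distinct. \qed

\section{Proof of Proposition 1}\label{app:3}

\subsection*{Part (a)}
Let $i<m$. The sequence $w=u-k_i$ solves $d\Delta_2w=qw$, where
$q=\int_0^1f'(k_i+tw)\,dt$. By \eqref{eq:profile} and Lemma~\ref{lem:one}(a), the sum of
$|q-\beta|$ over $[x_i,x_{i+1}]$ is at most $C$. The transfer matrices of this equation thus
differ by a summable amount from a constant matrix with eigenvalues $r^{\pm1}$. Multiplying
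them in an eigenbasis of that matrix gives
$|\tilde U_i(N_i)|\le Cr^{N_i}|\tilde U_i(0)|$. As $N\to\infty$,
\[
\tilde U_i(N_i)=U(x_{i+1})-c_iK(N_i)\longrightarrow-c_i\big(K(0)-S^-\big)\ne0 .
\]
Hence $|\tilde U_i(0)|\ge C^{-1}r^{-N_i}$. For $i>1$, the same argument run to the left gives
$|\tilde U_i(0)|\ge C^{-1}r^{-N_{i-1}}$.

\subsection*{Part (b)}
The reflection $n\mapsto N_1-1-n$ exchanges $k_1$ and $k_2$. By \eqref{eq:profile} and
uniqueness, it preserves $u$. Since $\omega_0$ is simple, $v_0(-1-n)=\pm v_0(n)$. Thus
$D_1=D_2$, and \eqref{eq:withD} gives
\[
\omega_1+\omega_2-2\omega_0=2D_1/M+o(r^{-2N}).
\]
It suffices to show that $r^{2N}D_1$ cannot tend to zero along a sequence $N\to\infty$.

By \eqref{eq:profile}, $r^{2N}|u(n)-k(n)|\le Cr^n$. Along a subsequence, $r^{2N}(u-k)$
therefore converges pointwise to a solution $\zeta$ of $L\zeta=0$ with $|\zeta(n)|\le Cr^n$.
By part (a), $\zeta\neq0$. Since $r<r_0^2$ and $f''$ is odd, dominated convergence gives
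\begin{equation}\label{eq:limit}
-r^{2N}D_1\longrightarrow\sum_{n\in\Z}f''(k)\,\zeta\,v_0^2
=\sum_{n\ge0}f''(k)\,y\,v_0^2,\qquad y(n):=\zeta(n)-\zeta(-1-n).
\end{equation}
Here $Ly=0$ and $y(-1)=-y(0)$. If $y(0)=0$, then $y\equiv0$ and $\zeta$ is bounded, contrary
to \eqref{eq:nondeg}. Moreover, $y$ has a fixed strict sign for $n\ge0$. Otherwise, let
$j\ge1$ be the first index with $y(j)y(0)\le0$, and put $z=y\mathbf 1_{[0,j-1]}$. Then
\[
\langle Lz,z\rangle=d\,y(0)^2-d\,y(j-1)y(j)>0,
\]
which contradicts $L\le0$. So the limit in \eqref{eq:limit} is not zero.

\subsection*{An example}
We perturb a lattice that has no pinning. It is given by an integrable map of McMillan type,
and its kinks attain a Bogomolny bound, an idea used on lattices by Speight and Ward
\cite{SW}. Take $d=1$, and on $[-1,1]$ define
\[
T(x)=\frac{2x+1}{x+2},\qquad f_0(x)=T(x)+T^{-1}(x)-2x=\frac{6x}{4-x^2}-2x .
\]
Then (i)--(iii) hold with $u^*=1$, $\beta=4/3$ and $r=3$, and $f_0''>0$ on $(0,1]$. Let $P_0$
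be the primitive of $f_0$ that vanishes at $\pm1$, extended to a smooth, even, nonnegative
function on $\R$. The orbits $k^\xi(n)=\tanh\big(\frac12(n+\xi)\log3\big)$ of $T$ solve
\eqref{eq:static}, and $k=k^{1/2}$ has the symmetry required in Hypothesis~\ref{hyp:1}.

For $x,y\in[-1,1]$ we have
\[
\tfrac12(y-x)^2+P_0(x)=\int_x^y\big(s-T^{-1}(s)\big)\,ds
+\int_{T(x)}^y\big(T^{-1}(s)-x\big)\,ds ,
\]
since the two sides have the same gradient and vanish at $(1,1)$. When this is summed along a
sequence, the first integral telescopes. The second is nonnegative, and vanishes for
$y=T(x)$. Truncating a sequence to $[-1,1]$ does not increase $h$, so $k$ is a minimizer.
Therefore $L^0=\Delta_2-f_0'(k)\le0$. The derivative $\partial_\xi k^\xi$ at $\xi=1/2$ is a
nonzero $\ell^2$ element of its kernel.

Choose a smooth, even function $Q\ge0$ with compact support in $(-1,0)\cup(0,1)$, which
equals $\frac12(|x|-k(0))^2$ near $\pm k(0)$ and vanishes near every other value of $k$. Put
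$P=P_0+\tau Q$ with $\tau>0$ small. Properties (i)--(iii) persist, $k$ is still a solution and
a minimizer, and $f''(k)=f_0''(k)>0$ for $n\ge0$. The linearization becomes
\[
L=L^0-\tau\mathbf 1_{\{-1,0\}} .
\]
A bounded solution of $Lz=0$ is in $\ell^2$ by Levinson's theorem, and then
$\langle Lz,z\rangle=0$ forces $z(-1)=z(0)=0$. So \eqref{eq:nondeg} holds, and with it
Hypothesis~\ref{hyp:1}. For small $\tau$ we have $f'(k)\le\beta$, hence $L\ge-\beta-4$, which
gives Hypothesis~\ref{hyp:2}. The top of the spectrum of $L$ is an eigenvalue
$\omega_0\in[-\tau,0)$. Thus $r_0\to3$ as $\tau\to0$, and $r_0^3>9=r^2$ for small $\tau$. \qed

\end{document}
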